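\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title{Exact large-box phase boundaries of self-gravitating\\ fermions in General Relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The equilibria of $N$ fermions at finite temperature in a box of radius $R$ are classified in General Relativity, for $R\to\infty$, $N=O(\ln R)$ and bounded energy per particle, with no restriction on the central density. It is proved that above the Oppenheimer-Volkoff limit $N_{OV}$ there is a minimum temperature, and its exact asymptotic value is found. The canonical phase transition is suppressed for every fixed $N>N_{OV}$. The microcanonical transition, on the contrary, survives up to $N\sim2\kappa_t\ln R$, and equilibria exist below the energy of the gravothermal catastrophe up to $N\sim2\kappa_f\ln R$. The constants $\kappa_t>\kappa_f>0$ are given by explicit maxima over the zero-temperature stars. In particular, no multiple of $N_{OV}$ bounds the range of the microcanonical transition.
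\end{abstract}

\section{Introduction}\label{sec:1}

\noindent This work derives from the equilibrium equations, without numerical integration, the conditions under which a general-relativistic Fermi gas in a large box has a gravitational phase transition.

\noindent In Newtonian gravity the canonical transition was found by Hertel \& Thirring \cite{ht} and proved by Messer \cite{messer}. Chavanis \cite{chavanis} analysed both ensembles and introduced a two-zone model, made of a cold core and a uniform halo. This model predicts logarithmic laws in $R$, and in particular a slowly decreasing core fraction (see also Ref.~\cite{ac}).

\noindent In General Relativity (GR), after the example of Bili\'c \& Viollier \cite{bv}, Alberti \& Chavanis \cite{source,ac,ca} and Roupas \& Chavanis \cite{rc} computed the caloric curves and the phase diagram. They found that equilibria disappear at low temperature and energy when $N>N_{OV}$, and that both transitions are suppressed when $N$ is too large. For the box studied in detail in Ref.~\cite{ac}, the gravothermal catastrophe can end in a fermion ball if $N<3.73\,N_{OV}$. These results, and their extension to truncated distributions \cite{arguelles}, are numerical (see Ref.~\cite{review} for a review). The closest rigorous results known to us concern the multiplicity of Newtonian solutions \cite{ds} and bounds on the compactness of relativistic ones \cite{sb,bs}.

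\noindent Here we prove that in a large box every equilibrium, in the range stated in the abstract, is a uniform gas, a classical isothermal sphere, or an exact cold relativistic star surrounded by a uniform halo. The last picture is the relativistic form of the model of Ref.~\cite{chavanis}. To our knowledge, what is new is the proof that this list is complete and that its members exist, the resulting proof of the transitions and of their suppression in GR, and the relativistic thresholds \eqref{eq:kappas}.

\noindent Sec.~\ref{sec:2} contains the equations and the classification. Secs.~\ref{sec:3} and \ref{sec:4} apply it to the canonical and to the microcanonical ensemble. Sec.~\ref{sec:5} compares the outcome with the numerical studies and states what is left open.

\section{Theoretical framework}\label{sec:2}

\subsection{Equilibrium equations}

\noindent Newton's constant, the speed of light, $\hbar$, $k_B$ and the particle mass are set to one, and the spin degeneracy is two. The letters $c,C$ denote positive constants, and $f\asymp g$ means $cg\le f\le Cg$. We write $\ell=\ln R$ and $V=4\pi R^3/3$. An \emph{equilibrium} is a solution on $[0,R]$, regular at the centre and with $T>0$, of
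\begin{equation}\label{eq:tov}
\frac{dM_r}{dr}=4\pi r^2\epsilon,\qquad
\frac{d\phi}{dr}=e^{2\lambda}\,\frac{M_r+4\pi r^3P}{r^2},\qquad
T_r=Te^{-\phi},\qquad \mu=\mu_\infty e^{-\phi},
\end{equation}
where $e^{-2\lambda}=1-2M_r/r$ and $\phi(R)=-\lambda(R)$. The number density $n$, energy density $\epsilon$, pressure $P$ and entropy density $s$ are those of the ideal Fermi gas with chemical potential $\mu$ and local temperature $T_r$. This is the model of Ref.~\cite{source}. With $d\mathcal V=4\pi r^2e^\lambda dr$ we put $N_r=\int_0^rn\,d\mathcal V$, $N=N_R$, $M=M_R$, $S=\int_0^Rs\,d\mathcal V$, and
\begin{equation}
E=M-N,\qquad F=E-TS,\qquad \Lambda=-\frac{ER}{N^2},\qquad \eta=\frac N{RT},\qquad \theta=3T\ell .
\end{equation}
As in Ref.~\cite{source}, phases are compared through the free energy or the entropy of the equilibria.

\noindent Let $z=\mu(0)$ and $\delta=\min\{(z-1)_+,1\}$. If $z>0$, the ratio $\tau=T_r/\mu$ does not depend on $r$, and $(z,\tau)$ determines the solution; $\tau=0$ gives the cold solutions. Solutions extend to all $r$ and depend continuously on their central data (see Ref.~\cite{rs} for the initial value problem). Since $n$, $\epsilon$ and $P$ decrease outwards, we have $4\pi r^3\epsilon\le3M_r$ and Buchdahl's bound \cite{buchdahl} $2M_r/r\le8/9$. Together with $3P\le\epsilon$, these give $e^\lambda\le3$ and $\phi'\le18M_r/r^2$.

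\noindent Let $\bar n(\omega)=(\omega^2-1)^{3/2}/3\pi^2$, $\bar\epsilon(\omega)$ and $\bar P(\omega)$ be the cold functions at chemical potential $\omega$, set to zero for $\omega<1$. They satisfy $\bar\epsilon+\bar P=\omega\bar n$. An integration by parts gives
\begin{equation}\label{eq:avg}
(n,\epsilon,P,s)=\int_{-\infty}^{\infty}(\bar n,\bar\epsilon,\bar P,\xi\bar n)(\mu+T_r\xi)\,k(\xi)\,d\xi,\qquad k(\xi)=\frac{e^\xi}{(1+e^\xi)^2}.
\end{equation}
With $\xi_0=(1-\mu)_+/T_r$ we have
\begin{gather}
\tfrac32nT_r\le\tfrac32P\le\epsilon-n\le n\,[(\mu-1)_++CT_r],\qquad 0\le s\le(\xi_0+C)\,n,\qquad n\ge\tfrac12\bar n(\mu),\label{eq:eos}\\
n,\ \epsilon,\ s\le CT_r^{3/2}e^{-\xi_0/2}\qquad\text{if }\mu\le1,\ T_r\le1 .\label{eq:tail}
\end{gather}
The upper bounds on $\epsilon-n$ and $s$ in \eqref{eq:eos} follow from $\int(\xi-\xi_0)\bar nk\,d\xi\le Cn$. This inequality holds because $\bar n(1+bu)\le b^3\bar n(1+u)$ for $b\ge1$, and $k\asymp e^{-\xi}$ for $\xi\ge0$. The other bounds are immediate from \eqref{eq:avg} and the Fermi-Dirac integrals. At fixed $\mu/T_r$, differentiating the distribution function gives $d\ln n/d\ln T_r\le\epsilon/(nT_r)$. Hence
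\begin{equation}\label{eq:contrast}
\ln\frac{n(r)}{n(R)}\le C\Bigl(1+\frac1T\Bigr)|\phi(r)|\qquad\text{if }\mu(r)\le2 .
\end{equation}
Finally, if $T_r\to0$ and $nT_r^{-3/2}\to0$, the gas is classical:
\begin{equation}\label{eq:class}
n\sim2\Bigl(\frac{T_r}{2\pi}\Bigr)^{3/2}e^{-\xi_0},\qquad \epsilon-n\sim\tfrac32nT_r,\qquad \frac sn=\xi_0+\tfrac52+o(1),\qquad \frac{d\ln\epsilon}{d\ln T_r}\sim\frac1{T_r}.
\end{equation}
The entropy per particle of a uniform classical gas is $\sigma(T,N)=\ln[2V(T/2\pi)^{3/2}/N]+\frac52$.

\begin{lemma}\label{lem:apriori}
Let $\psi=-\phi-\lambda$. Every equilibrium satisfies
\begin{equation}\label{eq:apriori}
0\le\psi(r)\le C\,\epsilon(r)^{1/3}M^{2/3},\qquad M_r/r\le6\sup(P/\epsilon).
\end{equation}
If $N/V\le\bar n(2)/2$, then $\mu_\infty\le2$ and $M\le CN(1+T)$.
\end{lemma}

\begin{proof}
By \eqref{eq:tov}, $\psi(r)=\int_r^R4\pi r'(\epsilon+P)e^{2\lambda}dr'$. Splitting the integral at any $b>0$ gives $\psi(r)\le C[\epsilon(r)b^2+M/b]$, and we take $b^3=M/\epsilon(r)$. Next, multiply $-P'=(\epsilon+P)\phi'\ge\epsilon M_r/r^2$ by $4\pi r^3$ and integrate. This gives $3M_r\sup(P/\epsilon)\ge M_r^2/2r$.

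For the last claim, $n(R)\le N/V$ and \eqref{eq:eos} give $\mu(R)\le2$, so that $\mu_\infty\le2$. Eqs.~\eqref{eq:tov} imply Tolman's identity
\begin{equation}\label{eq:tolman}
M+4\pi R^3P(R)=\int_0^R(\epsilon+3P)e^\phi\,d\mathcal V ,
\end{equation}
and the integrand is at most $Cn(1+T)$ by \eqref{eq:eos}.
\end{proof}

\subsection{The core and the halo}

\noindent A cold solution with $z>1$ reaches $\mu=1$ at a finite radius $\cR(z)$. Indeed, following Ref.~\cite{rr}, suppose that $h=\ln\mu$ stayed positive. Then $h'\le-M_r/r^2\le-crh^{3/2}$ would give both $h\le Cr^{-4}$ and $h\ge M_r/r$, which is absurd. Let $\cM(z)$ and $\cN(z)$ be the mass and the particle number of this Oppenheimer-Volkoff star \cite{ov}, and define
\begin{equation}
B=\cN-\cM,\qquad \chi=1-\sqrt{1-2\cM/\cR}\le\tfrac23,\qquad N_{OV}=\sup_z\cN .
\end{equation}
Thus $B$ is the binding energy of the star and $\chi$ is that of a particle at rest on its surface.

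\begin{lemma}\label{lem:core}
(i) The functions $\cN,B,\chi$ extend continuously to $z\in[1,\infty]$, with $\cN\asymp\delta^{3/4}$, $\chi\asymp\delta$ and $\cR\asymp\delta^{-1/4}$. For some constant $a>0$,
\begin{equation}\label{eq:cold}
\chi\sim a\,\cN^{4/3},\quad B\sim\tfrac37\chi\cN\quad(z\to1),\qquad\qquad B<\chi\cN\quad(1<z\le\infty).
\end{equation}
(ii) Along any sequence of solutions with $z>1$ and $\tau/\delta\to0$ we have, at $r_c=2\cR(z)$,
\begin{equation}\label{eq:core}
N_{r_c}\sim\cN,\quad N_{r_c}-M_{r_c}=B+o(\chi\cN),\quad \mu e^{-\lambda}=1-\chi+o(\chi),\quad \mu\le1-c\delta .
\end{equation}
The entropy inside $r_c$ is $O(\cN)$.
\end{lemma}

\begin{proof}
Outside a cold star $\mu e^{-\lambda}=1-\chi$, so \eqref{eq:core} holds with no error terms when $\tau=0$. We pass to a subsequence on which $z$ has a limit in $[1,\infty]$, and show that the warm and the cold solutions have the same limit. If the limit of $z$ lies in $(1,\infty)$, this is continuous dependence.

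If $z\to1$, put $\mu=1+\delta u$ and measure $r$ and $M_r$ in the units $\delta^{-1/4}$ and $\delta^{3/4}$. By \eqref{eq:avg}, the functions $n/\delta^{3/2}$, $(\epsilon-n)/\delta^{5/2}$ and $P/\delta^{5/2}$ tend to their cold nonrelativistic forms, locally uniformly in $u$. Both solutions therefore tend to the Lane-Emden polytrope of index $3/2$, continued by vacuum. The energy
\begin{equation}\label{eq:energy}
M_r-N_r=\int_0^r\bigl[(\epsilon-n)-n(e^\lambda-1)\bigr]4\pi r'^2dr' ,
\end{equation}
in the unit $\delta^{7/4}$, tends to the Newtonian energy of the polytrope, which is $-\frac37\cM^2/\cR$. This gives \eqref{eq:core} and the behaviour near $z=1$ stated in (i).

If $z\to\infty$, put $x=M_r/r\le4/9$ and $y=4\pi r^2\epsilon\le3x$. With a dot for $d/d\ln r$,
\[
\dot x=y-x,\qquad \dot y=y(2-\Gamma q),\qquad -\frac{\dot\mu}\mu=q=\frac{x+yP/\epsilon}{1-2x}\le\frac{2x}{1-2x}\le8 .
\]
By \eqref{eq:avg}, $\Gamma=d\ln\epsilon/d\ln\mu\to4$ and $P/\epsilon\to1/3$ as $\mu\to\infty$, uniformly in $\tau\in[0,1]$. As long as $y\le1/20$ and $\Gamma\le5$, we have $x\le1/20$ and $\dot y\ge y$, so that $\int q\,d\ln r<1$. Hence $y$ reaches $1/20$ while $\mu\ge z/e$.

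We now use the Lyapunov function of Ref.~\cite{sb}. With $X=x-\frac3{14}$ and $Y=y-\frac3{14}$, let
\[
H=\int_{3/14}^x\frac{8(x'-3/14)}{1-2x'}\,dx'+Y-\frac3{14}\ln\frac{14y}3,\qquad\text{so that}\qquad
\dot H=-\frac{8X^2+\frac43Y^2}{1-2x}+o(1)
\]
as $\mu\to\infty$. Fix a small sublevel set $U$ of $H$, which is a compact convex neighbourhood of $X=Y=0$, and then a large $\mu_1$. Outside $U$ we have $\dot H\le-c$ while $\mu\ge\mu_1$. Since $H$ is bounded on the line $y=1/20$ and $q\le8$, the orbit lies in $U$ for $\mu_1\le\mu\le z/C$. Every limit of our solutions is therefore a cold solution that lies in $U$ for all $\mu\ge\mu_1$.

There is only one such solution. Take $-\ln\mu$ as the independent variable. The Jacobian of the system is then uniformly close, in $U$, to $\bigl(\begin{smallmatrix}-2&2\\-6&-1\end{smallmatrix}\bigr)$, whose eigenvalues have negative real part. The flow thus contracts exponentially in a suitable norm, and two solutions that have been in $U$ since $\mu=\infty$ coincide. This solution is the known singular star \cite{hru}, and it defines the values at $z=\infty$. The centre does not affect the convergence of $N_r$, because $N_r\le3M_r\le2r$.

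For a cold star $(\epsilon+P)e^\phi=(1-\chi)n$, so \eqref{eq:tolman} gives $\chi\cN-B=2\int Pe^\phi d\mathcal V>0$. By Fatou's lemma the limit as $z\to\infty$ is positive too. Finally, \eqref{eq:eos} and \eqref{eq:tail} give $s\le C(n+\tau^{3/2})$, and $\tau^{3/2}r_c^3=o(\cN)$.
\end{proof}

\begin{lemma}\label{lem:halo}
Consider equilibria with $R\to\infty$, $M\le C\ell$, $\tau\ge c\ell^{-10}$ and $\delta\asymp\tau\ell$. There is a number $N_h\ge0$ such that, with $\cN,B,\chi$ evaluated at $z$,
\begin{equation}\label{eq:ch}
\begin{gathered}
N=\cN(1+o(1))+N_h,\qquad E=-B+\tfrac32N_hT(1+o(1))+o(\chi\cN),\\
S=N_h[\sigma(T,N_h)+o(1)]+O(\cN),\qquad 1-\mu_\infty\sim\chi,\\
\theta\le\chi(1+o(1)),\qquad\text{and}\quad\theta\sim\chi\ \text{ if }N_h\ge c .
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:core} describes the region $r\le r_c=O(\ell^{9/4})$. Outside it $\xi_0\ge c\ell$, so that $n,\epsilon,s\le R^{-c}$ by \eqref{eq:tail}, and $\psi\le R^{-c}$ by \eqref{eq:apriori}. Evaluating $\mu_\infty=\mu e^{-\lambda-\psi}$ at $r_c$ gives $1-\mu_\infty\sim\chi$. In particular $T=\tau\mu_\infty\asymp\tau$.

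The shell $r_c\le r\le\ell^{13}$ contributes $O(R^{-c})$ to $N$, $E$ and $S$. For $r\ge\ell^{13}$ we have $\lambda\le|\phi|\le CM/r=o(T)$, and therefore $\xi_0=(1-\mu_\infty)/T+o(1)$. Let $N_h$ be the number of particles in this region. Eqs.~\eqref{eq:class} and \eqref{eq:energy} give the stated contributions to $E$ and $S$, and also
\[
N_h\sim2V(T/2\pi)^{3/2}e^{-(1-\mu_\infty)/T},\qquad\text{whence}\qquad T\ln N_h=\theta-\chi+o(\chi).
\]
Since $N_h\le3M\le C\ell$ and $T\ln\ell=o(\chi)$, the last line of \eqref{eq:ch} follows.
\end{proof}

\subsection{Equilibrium states in a large box}

\noindent Let $\eta_c$ and $\Lambda_c$ be the largest values of $\eta$ and $\Lambda$ among the Newtonian classical isothermal spheres (Emden spheres). Their values are $2.52$ and $0.335$ \cite{lbw}.

\begin{theorem}\label{th:class}
Consider any sequence of equilibria with $R\to\infty$, $c\le N\le C\ell$ and $M\le CN$. It has a subsequence of one of the following types.
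\begin{itemize}
\item[(G)] \emph{Gaseous.} Here $\delta=O(\ell^{-9})$, $T\ge\ell^{-10}$ and $E\ge(\frac32-o(1))NT$. If $T\to0$, then $E\sim\frac32NT$ and $S=N[\sigma(T,N)+o(1)]$.
\item[(I)] \emph{Isothermal.} Here $\delta=O(\ell^{-9})$, $T<\ell^{-10}$, $E=O(\ell^{-8})$, $\limsup\eta\le\eta_c$ and $\limsup\Lambda\le\Lambda_c$.
\item[(C)] \emph{Condensed.} Here $z>1$ and \eqref{eq:ch} holds, with $N_h=0$ if $T<\ell^{-10}$.
\end{itemize}
\end{theorem}

\noindent The hypothesis $M\le CN$ holds whenever $E\le N$ or, by Lemma~\ref{lem:apriori}, whenever $T\le1$. Since the sequence is arbitrary, the error terms are uniform over the families used below.

\begin{proof}
We pass to subsequences freely.

\emph{Step 1: dilute centre.} Suppose that $\epsilon(0)\le\ell^{-38}$. Then $\delta=O(\ell^{-9})$ by \eqref{eq:eos}, and $\lambda\le|\phi|\le\psi(0)\le C\ell^{-12}$ by \eqref{eq:apriori}. If $T\ge\ell^{-10}$, Eq.~\eqref{eq:contrast} gives $n\sim N/V$ everywhere, and (G) follows from \eqref{eq:eos}, \eqref{eq:class} and \eqref{eq:energy}. If $T<\ell^{-10}$, then $n(0)\ge N/3V$ and \eqref{eq:tail} give $z\ge1-CT\ell$, so that $\tau\asymp T$.

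\emph{Step 2: dense centre.} Suppose that $\epsilon(0)>\ell^{-38}$. Since $\epsilon(R)\le M/V$, there is a radius $r_a$ with $\epsilon(r_a)=\ell^{-38}$. There $\psi\le C\ell^{-12}$ and $|\phi|=\lambda+\psi\le\ln4$. On $[r_a,R]$ we thus have $T\le T_r\le4T$, $\mu\le2$ and $\epsilon\asymp n(1+T)$. Hence $n(r_a)/n(R)\ge R^2$, and \eqref{eq:contrast} gives
\[
T\le C/\ell,\qquad |\phi(r_a)|\ge cT\ell .
\]
Eq.~\eqref{eq:tail} now gives $\mu(r_a)\ge1-CT\ln\ell\ge\frac12$, so that again $\tau\asymp T$.

In all cases other than (G) we have found $\tau\asymp T\le C/\ell$. By \eqref{eq:eos} and \eqref{eq:apriori},
\begin{equation}\label{eq:weak}
P/\epsilon\le C(\delta+T),\qquad M_r/r\le C(\delta+T).
\end{equation}
If moreover $T\ge\ell^{-10}$, we are in Step 2 and $\lambda(r_a)=|\phi(r_a)|-\psi(r_a)\ge cT\ell$. Then \eqref{eq:weak} forces $\delta\ge cT\ell$, that is, the centre is degenerate. If $\delta\asymp T\ell$, Lemma~\ref{lem:halo} gives (C). Two cases remain.

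\emph{Step 3: $\delta/(T\ell)\to\infty$.} From $n(0)\ge N/3V$ we get $\delta\ge cR^{-2}$, hence $r_c\le CR^{1/2}<R$. By \eqref{eq:core} and \eqref{eq:tail}, outside $r_c$ the quantities $n,\epsilon,s,\psi$ are smaller than any power of $1/R$. Since $N\ge c$, it follows that $\delta\ge c$. Lemma~\ref{lem:core} then gives (C) with $N_h=0$.

\emph{Step 4: $T<\ell^{-10}$ and $\delta\le CT\ell$.} By \eqref{eq:eos} and \eqref{eq:weak}, the bracket in \eqref{eq:energy} is $O(\epsilon T\ell)$. Thus $E=O(\ell^{-8})$ and $M\sim N$. Eq.~\eqref{eq:weak} at $r=R$ gives $T\ge c/(R\ell)$.

For $r\ge r_1=T^{-2/3}$ we have $|\phi|\le CT\ell^2\to0$ and $n\le CM/r^3=o(T^{3/2})$, so \eqref{eq:class} applies. The variables $v=M_r/(rT)$ and $w=4\pi r^2\epsilon/T$ then obey
\[
\dot v=w-v,\qquad \dot w=w(2-\gamma v),\qquad 0\le w\le3v\le C\ell,
\]
with $\gamma\to1$ uniformly. The function $Q=w+v^2/4$ satisfies $\dot Q+Q\le9v-v^2/4\le81$. Hence $v$ and $w$ are bounded for $r\ge r_2=\ell^2r_1$, and $r_2=o(R)$. The mass inside $r_2$ is $O(Tr_2)=O(\ell^2T^{1/3})=o(1/\ell)$. Eq.~\eqref{eq:energy} therefore becomes
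\begin{equation}\label{eq:emden}
E=T\int_{r_2}^R(\tfrac32-v)\,dM_r+o(NT).
\end{equation}

As functions of $\ln(r/R)$, the pair $(v,w)$ converges locally uniformly to a bounded solution on $(-\infty,0]$ of the system with $\gamma=1$. If $w\equiv0$ on this solution, then $v\equiv0$. Otherwise the function $H_1=\frac12(v-2)^2+w-2\ln w$ of Ref.~\cite{bhn} satisfies $\dot H_1=-(v-2)^2$. If $H_1$ is bounded in the past, LaSalle's principle shows that the orbit comes from the minimum $(2,2)$ of $H_1$, and so is constant. This is the singular sphere, a limit of Emden spheres. If $H_1$ is unbounded, then $w\to0$ in the past, and hence $v\to0$. The orbit then lies on the unstable manifold of the origin and is an Emden sphere. In both cases $\eta\sim v(R)$ and, by \eqref{eq:emden}, $\Lambda$ tend to the values for the limit sphere.

It remains to treat $v\equiv0$, that is $\eta\to0$. Fix a small $b>0$. The mass inside $r_3=bM/T$ is at most $CbM$, because $v$ is bounded. Beyond $r_3$ we have $-\dot\epsilon/\epsilon\le2M/(rT)$, hence $\epsilon\le e^{2/b}M/V$. The mass between $r_3$ and $M/T=o(R)$ is therefore $o(M)$. Beyond $M/T$ we have $v\le1$. For small $b$, Eq.~\eqref{eq:emden} gives $E>0$, so that $\Lambda<0$. This proves (I).
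\end{proof}

\noindent To construct the branches we use two standard facts of plane topology. A \emph{continuum} is a compact connected set.
\begin{itemize}
\item \emph{Continuation} \cite{ls}. If a continuous function on a rectangle is negative on one side and positive on the opposite side, its zero set contains a continuum joining the other two sides.
\item \emph{Crossing.} A continuum in the strip $|Y|<1$ that meets both $X\le-1$ and $X\ge1$ intersects every continuum in the strip $|X|<1$ that meets both $Y\le-1$ and $Y\ge1$.
\end{itemize}

\begin{lemma}\label{lem:exist}
Let $R\to\infty$ and $c\le N\le C\ell$. The following equilibria exist, with exactly $N$ particles.

(i) For $\ell^{-9}\le T_-<T_+\le C/\ell$, a continuum of type (G) on which $T$ runs from $T_-(1+o(1))$ to $T_+(1+o(1))$.

(ii) For any closed interval $J\subset[1+\ell^{-2},C]$ on which $\cN<N$, a continuum of type (C) on which $z$ runs over $J$.

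(iii) For any Emden sphere, equilibria whose $(\eta,\Lambda)$ tend to the values for that sphere.
\end{lemma}

\begin{proof}
(i) Let the central temperature vary in $[T_-,T_+]$, and $n(0)$ in $[N/2V,2N/V]$. Then $M\le V\epsilon(0)\le CN$. By Step 1 the particle number is $Vn(0)(1+o(1))$, so continuation applies.

(ii) Let $z\in J$ and $0\le\tau\le2\chi(z)/\ell$. At $\tau=0$ the particle number is $\cN<N$. At $\tau=2\chi/\ell$ it exceeds $N$. Indeed, otherwise Lemma~\ref{lem:apriori} gives $T\le2\tau$ and $M\le C\ell$, so that Lemma~\ref{lem:halo} applies. But then $\theta=6\chi\mu_\infty\ge(2-o(1))\chi$, contrary to \eqref{eq:ch}. Continuation gives the continuum. It is of type (C) because $T\le2\tau\le1$ and $\delta\ge\ell^{-2}$.

(iii) Let $\zeta$ be the dimensionless radius of the sphere and $\eta_\zeta$ its value of $\eta$. Take the central temperature $T_0=tN/R$, and $4\pi R^2n(0)=\zeta^2T_0$. Then \eqref{eq:class} holds everywhere. In the variables $r/R$ and $(\phi-\phi(0))/T_0$, the solution tends to the Emden sphere, locally uniformly in $t>0$. Its particle number is $Nt\eta_\zeta(1+o(1))$, and the intermediate value theorem fixes $t$. The energy converges by \eqref{eq:energy}.
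\end{proof}

\section{Canonical instabilities}\label{sec:3}

\noindent In this Section $N$ is fixed, and $T_{\min}(N,R)$ is the infimum of $T$ over all equilibria. We begin below the Oppenheimer-Volkoff limit. Let $B_*=\max\{B(z):\cN(z)=N\}$. We call $N$ \emph{regular} if $B_*$ is positive and is attained at a finite $z_*$ that is not a local extremum of $\cN$. On the tabulated cold sequence \cite{ov,htww} every $N<N_{OV}$ is regular, $z_*$ being the star on the main branch. This numerical fact is needed only to apply the second part of the next theorem to a given $N$.

\begin{theorem}\label{th:below}
Let $N<N_{OV}$. Then $T_{\min}=0$ for large $R$. If $N$ is regular, then for large $R$ a gaseous and a condensed equilibrium have the same free energy at a temperature
\begin{equation}
T_t\sim\frac{B_*}{3N\ln R}.
\end{equation}
At fixed $\theta>0$, the infimum of $F$ over all equilibria tends to $\min\{-\theta N,-B_*\}$. The equilibria that attain it up to $o(1)$ have $E\to0$ if $\theta>B_*/N$, and $E\to-B_*$ if $\theta<B_*/N$. The transition is thus of first order, with latent heat $B_*$.
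\end{theorem}

\begin{proof}
Choose two cold stars with $\cN<N$ and $\cN>N$, and a box that contains both. For every small $\tau$, some intermediate $z$ gives $N$ particles, and $T\le\tau z$. Hence $T_{\min}=0$.

Let $\theta\asymp1$. Type (I) is then excluded, and Theorem~\ref{th:class} gives
\begin{equation}\label{eq:free}
F=-\theta N+o(1)\quad\text{in case (G)},\qquad F=-\theta N+(\theta\cN-B)+o(1)\quad\text{in case (C)}.
\end{equation}
If $N_h\ge c$, then $\theta\sim\chi$, and by \eqref{eq:cold} the bracket is bounded below by a positive constant. If $N_h\to0$, then $\cN\to N$ and $F=E+o(1)=-B+o(1)\ge-B_*-o(1)$. Gaseous states exist by Lemma~\ref{lem:exist}. It remains to construct states with $F$ close to $-B_*$.

By \eqref{eq:cold} we can choose $\bar\theta$ with $B_*/N<\bar\theta<\chi(z_*)$. Define $\bar\tau$ by $3\ell\bar\tau(1-\chi(z_*))=\bar\theta$. By regularity, every neighbourhood of $z_*$ contains an interval $J$ at whose ends $\cN-N$ has opposite signs. An equilibrium with $N$ particles, $z\in J$ and $\tau\le\bar\tau$ is of type (C), with $\theta=3\ell\tau(1-\chi+o(1))$. If the neighbourhood is small, this gives $\theta\le\chi-c$, and so $N_h\to0$ and $\cN(z)\to N$. For large $R$ such an equilibrium cannot lie at an end of $J$. The particle number minus $N$ therefore keeps its opposite signs at the two ends for all $\tau\in[0,\bar\tau]$.

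Continuation gives a continuum joining $\tau=0$ to $\tau=\bar\tau$. Let $J$ approach $z_*$ slowly as $R\to\infty$. On the continuum $F=-B_*+o(1)$, and $\theta$ runs from $0$ to $\bar\theta+o(1)$. In the coordinates $F+B_*$ and $F+\theta N$, the crossing property shows that it meets the gaseous continuum, at $\theta=B_*/N+o(1)$.
\end{proof}

\noindent We now pass above the Oppenheimer-Volkoff limit. Nothing in the rest of the proofs depends on the shape of the cold sequence.

\begin{theorem}\label{th:above}
Let $N>N_{OV}$. Then $T_{\min}(N,R)>0$ for every $R$, and
\begin{equation}\label{eq:tmin}
T_{\min}(N,R)\sim\frac N{\eta_cR}\qquad(R\to\infty).
\end{equation}
Moreover, consider equilibria with $R\to\infty$, $T\le1$ and a non-vanishing core, $z\ge1+c$. Their free energy exceeds that of the gas at the same temperature by $\chi\cN-B+o(1)\ge c$. The transition to a condensed phase is thus suppressed.
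\end{theorem}

\begin{proof}
Fix $R$ and suppose that there are equilibria with $T\to0$. We have $\epsilon(0)\ge n(0)\ge N/3V$. Let $r_a$ be the largest radius in $[0,R]$ with $\epsilon\ge N/3V$. Then $\psi(r_a)\le C$, either by \eqref{eq:apriori} or because $r_a=R$. Hence $T_{r_a}\to0$, and \eqref{eq:tail} gives $\mu(r_a)\ge\frac12$. Thus $\tau\to0$, and the lower bound on $n(0)$ gives $\delta\ge c$. Lemma~\ref{lem:core} and \eqref{eq:tail} now give $N\le\cN(z)+o(1)\le N_{OV}+o(1)$, a contradiction.

Let $R\to\infty$ with $T\le C/R$. Type (G) is impossible. So is type (C), which would give $N_h=0$ and $N\sim\cN$. Hence $\limsup\eta\le\eta_c$, and Lemma~\ref{lem:exist}(iii) shows that this bound is attained.

Finally, equilibria with $z\ge1+c$ are of type (C), with $N_h\ge N-N_{OV}-o(1)$. Hence $\theta\sim\chi\ge c$, and the claim follows from \eqref{eq:free}, \eqref{eq:cold} and Lemma~\ref{lem:exist}(i).
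\end{proof}

\section{Microcanonical instabilities}\label{sec:4}

\noindent In this ensemble the control parameter is not $N/N_{OV}$ but
\begin{equation}
\kappa=\frac N{2\ln R}.
\end{equation}
We let $R\to\infty$ with $N\ge c$ and $\kappa\to\kappa_0\in[0,\infty)$. Any fixed $N$ corresponds to $\kappa_0=0$. The two thresholds are
\begin{equation}\label{eq:kappas}
\kappa_f=\max_{1<z\le\infty}\frac B\chi,\qquad \kappa_t=\max_{1<z\le\infty}K(z),\qquad\text{where}\quad K\bigl(1-e^{-\cN/K}\bigr)=\frac B\chi ,
\end{equation}
and $K=0$ where $B\le0$. The left side of the last equation increases from $0$ to $\cN$ with $K$. By \eqref{eq:cold}, $K$ is therefore well defined and continuous, and both $K$ and $B/\chi$ tend to zero as $z\to1$. Since $K>B/\chi$ wherever $B>0$, we have $0<\kappa_f<\kappa_t<\infty$.

\noindent For a condensed state with $N_h\ge c$, Eq.~\eqref{eq:ch} gives $T\sim\chi/3\ell$, so that $\cN T=o(\chi\cN)$. Hence
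\begin{equation}\label{eq:caloric}
E=\kappa\chi(1+o(1))-B+o(\chi\cN),\qquad \theta\sim\chi .
\end{equation}
This is the condensed branch of the caloric curve, parametrized by $z$. Let $E_{\min}(N,R)$ be the infimum of $E$ over all equilibria.

\begin{theorem}\label{th:emin}
Suppose that $\liminf N>N_{OV}$. Then
\begin{equation}
E_{\min}\to-\max_z\,(B-\kappa_0\chi)<0\quad\text{if }\kappa_0<\kappa_f,\qquad\quad
E_{\min}\sim-\Lambda_c\frac{N^2}R\quad\text{if }\kappa_0>\kappa_f .
\end{equation}
\end{theorem}

\begin{proof}
Equilibria with $E<0$ exist by Lemma~\ref{lem:exist}(iii), and Theorem~\ref{th:class} applies to all of them. They are not of type (G). Those of type (I) have $E\ge-(\Lambda_c+o(1))N^2/R$, and this bound is attained by Lemma~\ref{lem:exist}(iii). Those of type (C) have $N_h\ge c$ and obey \eqref{eq:caloric}. If $\kappa_0>\kappa_f$, this gives $E\ge\chi(\kappa_0-\kappa_f-o(1))>0$, so there are none. If $\kappa_0<\kappa_f$, it gives $E=\kappa_0\chi-B+o(1)$, and every finite $z>1$ occurs by Lemma~\ref{lem:exist}(ii).
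\end{proof}

\noindent Thus for $\kappa_0<\kappa_f$ condensed equilibria exist far below the energy $-\Lambda_cN^2/R$ of the gravothermal catastrophe. For $\kappa_0>\kappa_f$ that energy is, to leading order, the lowest of any equilibrium. The first-order transition persists longer.

\begin{theorem}\label{th:micro}
(a) Let $\kappa_0<\kappa_t$. For large $R$ there is an energy $E_t>0$ at which a gaseous and a condensed equilibrium have the same entropy, and the ratio of their temperatures satisfies $T_{\rm cond}/T_{\rm gas}\ge1+c$. There are energies at which a condensed state has higher entropy than every gaseous state, and larger energies at which the gas has the highest entropy.

(b) Let $\kappa_0>\kappa_t$. For large $R$, every equilibrium with $E\le N$ and $z\ge1+c$ has positive energy, and its entropy is lower, by at least $cN$, than that of the gas with the same energy. The transition is thus suppressed.

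(c) Let $\kappa_0=0$, and let $x_0\simeq2.03$ be the positive root of $e^{-x}=1-3x/7$. Then in (a) we can take
\begin{equation}\label{eq:univ}
E_t\sim a\,x_0^{4/3}e^{-x_0}\kappa^{7/3},\qquad \frac{\cN}N\sim\frac{x_0}{2\ln R},\qquad \frac{T_{\rm cond}}{T_{\rm gas}}\to e^{x_0}.
\end{equation}
If $E/E_t$ tends to a limit in $(1,\infty)$, the gas has the highest entropy. If the limit is in $(0,1)$, the condensed phase has.
\end{theorem}

\begin{proof}
For $E>0$ put
\[
\Delta=\frac2{3N}\bigl[S-N\sigma(2E/3N,N)\bigr].
\]
The energies considered below lie between $c\ell^{-7/3}$ and $C\kappa$. In this range type (I) does not occur. Gaseous states exist by Lemma~\ref{lem:exist}(i), and they all have $T\sim2E/3N$ and $\Delta=o(1)$. A condensed state with $\cN=o(N)$ has $N_h\sim N$ and $\sigma(T,N_h)=\sigma(T,N)+o(1)\sim3\ell$. By \eqref{eq:ch}, its entropy is $S=N\sigma(T,N)-3\ell\cN(1+o(1))+o(N)$. Since $T\sim\chi/3\ell$, we obtain
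\begin{equation}\label{eq:delta}
\Delta=\ln\frac{\kappa\chi}E-\frac{\cN}\kappa(1+o(1))+o(1),\qquad \frac{T_{\rm cond}}{T_{\rm gas}}\sim\frac{\kappa\chi}E .
\end{equation}

\emph{The case $\kappa_0>0$.} Here $N\to\infty$, so that $\cN=o(N)$. For $z\ge1+c$, Eqs.~\eqref{eq:caloric} and \eqref{eq:delta} give $E=E_0(z)+o(1)$ and, where $E_0\ge c$, $\Delta=\Delta_0(z)+o(1)$, with
\[
E_0=\kappa_0\chi-B,\qquad \Delta_0=\ln\frac{\kappa_0\chi\,e^{-\cN/\kappa_0}}{E_0}.
\]
By \eqref{eq:kappas}, the difference $\kappa_0\chi e^{-\cN/\kappa_0}-E_0$ has the sign of $K-\kappa_0$. If $\kappa_0>\kappa_t$, then $E_0>0$ and $\Delta_0<0$ on the compact set $[1+c,\infty]$. This proves (b).

If $\kappa_0<\kappa_t$, let $z_t=\inf\{z:K(z)>\kappa_0\}$. On $(1,z_t]$ we have $K\le\kappa_0$, hence $E_0>0$. There is therefore an interval $J=[z_1,z_2]\subset(1,\infty)$ on which $E_0>0$, with $K(z_1)<\kappa_0<K(z_2)$. In the plane $(E,\Delta)$, the continuum of Lemma~\ref{lem:exist}(ii) stays over a fixed compact interval of positive energies, and passes from $\Delta\le-c$ to $\Delta\ge c$. The gaseous continuum has $\Delta=o(1)$ and can be taken to span a larger interval. The two cross. At the crossing $\Delta=o(1)$, so by \eqref{eq:delta} the ratio of the temperatures is $e^{\cN/\kappa_0}+o(1)$. The state with $z=z_2$ has higher entropy than every gaseous state of its energy. At any fixed $E>\max E_0$, only gaseous states exist. This proves (a) for $\kappa_0>0$.

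\emph{The case $\kappa_0=0$.} Consider condensed states with $E\sim u\,a\kappa^{7/3}$, where $u>0$. If $\cN\ge cN$, then $N$ is bounded and $S=3\ell(N-\cN)+o(\ell)$, so that $\Delta\to-\infty$. If $c\le\cN=o(N)$, then \eqref{eq:delta} gives $\Delta\le C\ln(1/\kappa)-c/\kappa\to-\infty$. Only states with $\cN\to0$ can therefore compete with the gas. For these, \eqref{eq:cold} and \eqref{eq:caloric} show that $\cN/\kappa$ is bounded. Any of its limit points $x$ satisfies, by \eqref{eq:caloric} and \eqref{eq:delta},
\[
u=x^{4/3}\Bigl(1-\frac{3x}7\Bigr),\qquad \Delta\to-x-\ln\Bigl(1-\frac{3x}7\Bigr),\qquad 0<x<\frac73 .
\]
The limit of $\Delta$ is negative for $x<x_0$ and positive for $x>x_0$. The function $u(x)$ decreases to zero on $[\frac43,\frac73]$, an interval that contains $x_0$. For $u>u(x_0)$ all solutions thus have $x<x_0$, whereas for $u<u(x_0)$ one solution has $x>x_0$. Lemma~\ref{lem:exist}(ii) realizes every compact range of $x$, because $z-1\asymp\kappa^{4/3}\ge c\ell^{-4/3}$. The crossing argument, applied to a range that contains $x_0$, gives (a) and (c).
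\end{proof}

\section{Concluding remarks}\label{sec:5}

\noindent We have classified the equilibria of the Fermi gas in GR in a large box, and have reduced its phase boundaries to three functions $\cN$, $B$ and $\chi$ of the cold stars.

\noindent In Sec.~\ref{sec:3} the absence of cold equilibria for $N>N_{OV}$, observed in Ref.~\cite{source}, has been proved for every box, and the minimum temperature has been found for large boxes. In that limit the canonical transition does not extend beyond $N_{OV}$.

\noindent In Sec.~\ref{sec:4} we have found that the microcanonical ensemble behaves differently. Equilibria disappear below the gravothermal catastrophe, and then the first-order transition disappears, at the two distinct thresholds
\begin{equation}
N_f\sim2\kappa_f\ln R,\qquad N_t\sim2\kappa_t\ln R .
\end{equation}
Any number of fermions therefore has a microcanonical transition in a sufficiently large box. At fixed $N$ the core at the transition is Newtonian, and \eqref{eq:univ} confirms the logarithmic scaling of the two-zone model \cite{chavanis}. The thresholds, on the other hand, are set by relativistic cores.

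\noindent Every bound cold star gives lower bounds on the constants. Take $N_{OV}=0.39853$, $M_{OV}=0.38426$ and $R_{OV}=3.3569$ \cite{rc}. The star with $\cN=0.9535\,N_{OV}$, $\cM=0.9577\,M_{OV}$ and $\cR=1.220\,R_{OV}$, quoted in Ref.~\cite{ac}, has $B/\chi\simeq0.127$ and $K\simeq0.135$. For the box $R=179\,R_{OV}$ of Ref.~\cite{source}, these values of $\kappa$ correspond to $4.1\,N_{OV}$ and $4.3\,N_{OV}$. The numerical studies give $N_f=3.73\,N_{OV}$ \cite{ac}, and a transition that is present at $3.26\,N_{OV}$ and absent at $4.27\,N_{OV}$ \cite{source}. This is only a check of the order of magnitude, since we have not estimated the finite-size corrections.

\noindent Some questions remain open. We have not treated the borderline values $N=N_{OV}$, $\kappa_0=\kappa_f$ and $\kappa_0=\kappa_t$, nor the range $N\gg\ln R$. Our theorems compare static solutions, and do not establish their dynamical stability or the formation of a Black Hole when no equilibrium exists. That step requires the time-dependent Einstein equations.

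\end{document}
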